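# A short proof of the structure theorem for $C^1$ H-minimal graphs in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauls proved that a noncharacteristic $C^1$ H-minimal graph whose horizontal normal lies in $W^{1,1}$ is a ruled surface with $C^2$ seed curves. Cheng, Hwang and Yang removed the Sobolev hypothesis. We give a one-page proof of this stronger statement. The direction of the ruling satisfies a scalar equation that involves the values of the graph function but not its derivatives. The implicit function theorem then shows that the horizontal normal is $C^1$. The same argument works for graphs with prescribed mean curvature of class $C^1$.

## 1. The theorem

Write $z=(x,y)$ and $(a,b)^\perp=(b,-a)$, so that $v^{\perp\perp}=-v$ and $v^\perp\cdot w^\perp=v\cdot w$. The Heisenberg group $\mathbb H^1$ is $\mathbb R^3$ with the horizontal vector fields
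$$X_1=\partial_x-\tfrac y2\,\partial_t,\qquad X_2=\partial_y+\tfrac x2\,\partial_t .$$

Let $\Omega\subset\mathbb R^2$ be open, let $u\in C^1(\Omega)$, and let $S$ be the graph $t=u(z)$. Its horizontal Gauss map is
$$\big(X_1(t-u),\,X_2(t-u)\big)=-\nabla u-\tfrac12z^\perp .$$
The graph is *noncharacteristic* if this vector never vanishes. In that case
$$\nabla u(z)+\tfrac12 z^\perp=-D(z)\,\nu(z),\qquad D>0,\quad |\nu|=1, \tag{1}$$
with $D$ and $\nu$ continuous. The field $\nu$ is the *unit horizontal normal*, and its integral curves are the *seed curves*. The graph is *H-minimal* if $\operatorname{div}\nu=0$ weakly, that is,
$$\int_\Omega \nu\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega).$$

**Theorem 1.** *Let $S$ be a noncharacteristic $C^1$ H-minimal graph over $\Omega$.*

**(a)** *Every integral curve of $\nu^\perp$ is a straight line segment.*

**(b)** *The field $\nu$ is $C^1$.*

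**(c)** *A seed curve passes through every point of $\Omega$. Every seed curve $\gamma$ is $C^2$, and $h_0=u\circ\gamma$ is $C^1$. For each interior parameter value $s_0$, the map*
$$(s,r)\longmapsto\Big(\gamma_1(s)+r\gamma_2'(s),\ \ \gamma_2(s)-r\gamma_1'(s),\ \ h_0(s)-\frac r2\,\gamma(s)\cdot\gamma'(s)\Big) \tag{2}$$
*is a $C^1$ diffeomorphism from a neighbourhood of $(s_0,0)$ onto a neighbourhood of $(\gamma(s_0),h_0(s_0))$ in $S$.*

This contains the main theorem of Pauls [P, Theorem A]. That theorem also assumes $\nu\in W^{1,1}(\Omega)$ and, for the regularity of $\gamma$ and $h_0$, a thickness condition $d(\Omega,\gamma)>\varepsilon$. We use neither assumption.

### Previous results

For $C^2$ surfaces, the ruling was found by Garofalo and Pauls [GP] and by Cheng, Hwang, Malchiodi and Yang [CHMY]. The representation (2) is from [GP].

Pauls [P] proves (a) by mollifying $\nu$ and approximating its integral curves. His proof that $\gamma\in C^2$ has three stages. He shows that $\gamma'$ is Lipschitz because rulings cannot cross. He then uses the continuity of the Riemannian normal to compare limits of the almost everywhere defined $\gamma''$. Finally he passes from approximate differentiability to differentiability.

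Theorem 1 as stated is due to Cheng, Hwang and Yang [CHY, Theorems A and D], who treat prescribed mean curvature. They prove (a) by calibration. For (b), they construct characteristic coordinates and obtain a contradiction by propagating jumps along characteristics. They remark that, for constant mean curvature, one can also argue directly from the explicit parametrization. Galli and Ritoré [GR] extended the ruling to general area-stationary $C^1$ surfaces by localizing the first variation along the characteristics of an intrinsic graph.

Part (a) is also a standard fact about the eikonal equation $|\nabla f|=1$; see Caffarelli and Crandall [CC, Lemma 2.2]. Ignat [I] gives a short proof that differentiable solutions of this equation are locally $C^{1,1}$. That regularity is optimal, so the eikonal equation alone cannot give (b).

### What is new

The contribution is the proof of (b), the main difficulty of the theorem, in Step 2 below. It consists of computing one partial derivative and applying the implicit function theorem. It goes directly from $\nu\in C^0$ to $\nu\in C^1$, with no Lipschitz estimate, almost everywhere differentiation, characteristic coordinates or analysis of jumps. To my knowledge this argument has not appeared before.

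Step 1 is the known calibration argument, written with a potential. The equation used in Step 2 says that two points are joined by a horizontal segment. Pauls uses the same relation for a different purpose, to pair the points of a boundary curve in his study of spanning surfaces.

## 2. Proof of Theorem 1

Besides the inverse function theorem, we use three textbook facts.

* **Poincaré's lemma.** A continuous field on a disc with zero distributional curl is the gradient of a $C^1$ function. (Mollify, take potentials vanishing at the centre, and pass to the locally uniform limit.)

* **Peano's theorem** [H, Chapter II]. A continuous unit vector field on the closed disc of radius $\rho$ about $z$ has an integral curve $c$ defined on $[-\rho,\rho]$ with $c(0)=z$.

* **The implicit function theorem.** Let $\theta$ be a continuous real function with $\Phi(z,\theta(z))=0$ near $z_0$. Suppose that $\Phi(z,\alpha)$ is $C^1$ near $(z_0,\theta(z_0))$ and that $\partial_\alpha\Phi\ne0$ at that point. Then $\theta$ is $C^1$ near $z_0$. (By continuity, $\theta$ agrees near $z_0$ with the locally unique implicit function.)

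Put $\delta(z)=\operatorname{dist}(z,\mathbb R^2\setminus\Omega)\in(0,\infty]$.

### Step 1. The rulings

We have $\operatorname{curl}\nu^\perp=-\operatorname{div}\nu=0$. So on any disc $B\subset\Omega$ we can write $\nu^\perp=\nabla f$ with $f\in C^1(B)$. Since $|\nabla f|=1$, the function $f$ is $1$-Lipschitz. If $c:[a,b]\to B$ is an integral curve of $\nu^\perp$, then $(f\circ c)'=1$, and therefore
$$\operatorname{length}(c)=b-a=f(c(b))-f(c(a))\le |c(b)-c(a)| .$$
Hence $c$ is a segment traversed at unit speed. Every integral curve of $\nu^\perp$ in $\Omega$ thus has locally constant, hence constant, velocity. This proves (a).

By Peano's theorem and (a), the segment $c(r)=z+r\nu(z)^\perp$, $|r|<\delta(z)$, is an integral curve of $\nu^\perp$. In particular $\nu(c(r))=\nu(z)$. By (1),
$$(u\circ c)'(r)=-\tfrac12\,c(r)^\perp\cdot\nu(z)^\perp=-\tfrac12\,z\cdot\nu(z).$$
Integrating gives
$$u\big(z+r\nu(z)^\perp\big)=u(z)-\frac r2\,z\cdot\nu(z)\qquad\text{for }|r|<\delta(z). \tag{3}$$

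### Step 2. The normal is $C^1$

We freeze $r$ and read (3) as an equation for $\nu(z)$.

Fix $z_0\in\Omega$ and $r$ with $-\delta(z_0)<r<0$. Let $n(\alpha)=(\cos\alpha,\sin\alpha)$. Near $z_0$, write $\nu=n(\theta)$ with $\theta$ continuous. For $z$ near $z_0$ and $\alpha\in\mathbb R$, define
$$\Phi(z,\alpha)=u\big(z+r\,n(\alpha)^\perp\big)-u(z)+\frac r2\,z\cdot n(\alpha).$$
This function is $C^1$ because $u$ is, and (3) says that $\Phi(z,\theta(z))=0$.

Put $\nu_0=\nu(z_0)$ and $w=z_0+r\nu_0^\perp$. Then $z_0^\perp=w^\perp+r\nu_0$, and $\nu(w)=\nu_0$ by Step 1. Using $z\cdot n=z^\perp\cdot n^\perp$ and $(n^\perp)'=n$, and then (1) at $w$, we find
$$\begin{aligned}
\partial_\alpha\Phi(z_0,\theta(z_0))
&=r\Big(\nabla u(w)+\tfrac12z_0^\perp\Big)\cdot\nu_0\\
&=r\Big(\nabla u(w)+\tfrac12w^\perp\Big)\cdot\nu_0+\frac{r^2}2\\
&=-rD(w)+\frac{r^2}{2}\;>\;0 .
\end{aligned}$$
By the implicit function theorem, $\theta$ is $C^1$ near $z_0$. This proves (b).

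### Step 3. The parametrization

A seed curve passes through each point by Peano's theorem. For any seed curve $\gamma$, both $\gamma'=\nu\circ\gamma$ and $h_0=u\circ\gamma$ are compositions of $C^1$ maps. So $\gamma\in C^2$ and $h_0\in C^1$.

The map $P(s,r)=\gamma(s)+r\gamma'(s)^\perp$ is therefore $C^1$. Its partial derivatives at $(s_0,0)$ are the orthonormal vectors $\gamma'(s_0)$ and $\gamma'(s_0)^\perp$, so it is a diffeomorphism near that point. By (3) with $z=\gamma(s)$, the map $(P,u\circ P)$ equals (2) near $(s_0,0)$. This proves (c). $\qquad\blacksquare$

## 3. Remarks

**The geometry of Step 2.** Consider the circle of radius $|r|$ about $(z,u(z))$ in the horizontal plane at that point. The number $\Phi(z,\alpha)$ is the height of $S$ above a point of this circle. The ruling reaches the circle at a point where the circle crosses $S$ transversally. This crossing point depends in a $C^1$ way on $z$, and so does the line joining it to the centre.

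**Higher regularity.** If $u\in C^k$ with $k\geq1$, then $\Phi\in C^k$. Step 2 then gives $\nu\in C^k$, and hence $\gamma\in C^{k+1}$. This recovers the regularity in the representation theorem of [GP].

**Sharpness.** As in [GP], the construction can be reversed. Take any unit-speed $C^2$ curve $\gamma$ and any $C^1$ function $h_0$ with
$$h_0'+\tfrac12\gamma^\perp\cdot\gamma'<0\quad\text{at }s_0 .$$
Near $(s_0,0)$, formula (2) parametrizes the graph of a $C^1$ function $u$. Differentiating in $r$ shows that $\nabla u+\frac12z^\perp$ is orthogonal to $\gamma'(s)^\perp$ at $z=P(s,r)$. Differentiating in $s$ at $(s_0,0)$ shows that its component along $\gamma'(s)$ is negative there, and hence nearby. So the graph is locally noncharacteristic, with $\nu(P(s,r))=\gamma'(s)$.

The vector $\partial_rP=\nu^\perp$ has unit length and is orthogonal to $\partial_sP$. It is therefore the gradient of the coordinate function $r$, which gives $\operatorname{div}\nu=0$. Thus the conclusions $\gamma\in C^2$ and $h_0\in C^1$ cannot be improved.

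## 4. Prescribed mean curvature

This section is not needed for Theorem 1. It shows that the method does not depend on the characteristics being straight. The result is the $C^1$ regularity assertion of [CHY, Theorem D] in the case $H\in C^1$. The hypothesis in [CHY] is weaker: $H$ is continuous and has a continuous derivative along $\nu$.

**Theorem 2.** *Let $u,H\in C^1(\Omega)$ and $F\in C^1(\Omega;\mathbb R^2)$. Suppose that $\nabla u+F=-D\nu$ with $D>0$ and $|\nu|=1$, and that $\operatorname{div}\nu=H$ weakly. Then $\nu\in C^1$, and so the seed curves are $C^2$.*

*Proof.* Work in a disc $B\subset\Omega$ centred at $z_0=(x_0,y_0)$. Write $\nu=n(\theta)$ there, with $\theta$ continuous. The $C^1$ field
$$A(x,y)=\Big(0,\int_{x_0}^xH(\xi,y)\,d\xi\Big)$$
has curl $H$, so $\nu^\perp+A=\nabla f$ for some $f\in C^1(B)$. Every $C^1$ curve $c:[a,b]\to B$ therefore satisfies
$$\int_a^b\big(|c'|+A(c)\cdot c'\big)\ \ge\ f(c(b))-f(c(a)),$$
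with equality for integral curves of $\nu^\perp$.

Such an integral curve thus minimizes the left side among curves with the same endpoints. Since $|c'|=1$, it satisfies the Euler–Lagrange equation $(c'+A(c))'=dA(c)^{T}c'$ in the sense of distributions. This equation is
$$c''=H(c)\,(c')^\perp. \tag{4}$$
The right side is continuous, so $c\in C^2$ and (4) holds classically.

Now let $c(\sigma)=c(\sigma;z,\alpha)$ be the solution of (4) with $c(0)=z$ and $c'(0)=n(\alpha)^\perp$. Because $H\in C^1$, this solution is unique, and both $c$ and $c'$ are $C^1$ functions of $(\sigma,z,\alpha)$ near $(0,z_0,\theta(z_0))$ [H, Chapter V]. For small fixed $r\neq0$, the function
$$\Phi(z,\alpha)=u(c(r))-u(z)+\int_0^rF(c)\cdot c'\,d\sigma$$
is therefore $C^1$ near $(z_0,\theta(z_0))$.

By Peano's theorem and uniqueness for (4), the curve $c(\,\cdot\,;z,\theta(z))$ is an integral curve of $\nu^\perp$. Hence
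$$\Phi(z,\theta(z))=\int_0^r(\nabla u+F)(c)\cdot c'\,d\sigma=0 .$$

Put $V(\sigma)=\partial_\alpha c(\sigma;z_0,\theta(z_0))$. Then $V'=\partial_\alpha c'$ is continuous, $V(0)=0$ and $V'(0)=\nu(z_0)$. Consequently, as $r\to0$,
$$\begin{aligned}
\partial_\alpha\Phi(z_0,\theta(z_0))
&=\nabla u(c(r))\cdot V(r)+\int_0^r\Big(F(c)\cdot V'+\big(dF(c)V\big)\cdot c'\Big)\,d\sigma\\
&=r\,(\nabla u+F)(z_0)\cdot\nu(z_0)+o(r)\\
&=-rD(z_0)+o(r).
\end{aligned}$$
Choose $r\ne0$ small enough that this is nonzero. The implicit function theorem shows that $\theta$ is $C^1$ near $z_0$. $\qquad\blacksquare$
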